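\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Bm}{\mathcal{B}_m}
\newcommand{\Bs}{\mathcal{B}_{m_*}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Hv}{\mathcal{H}^1_v}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
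\newcommand{\Ind}{\mathbf{1}}

\begin{document}

\title[Warped time-frequency systems from one kernel envelope]
      {Coorbit theory of warped time-frequency systems from one kernel envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holighaus and Voigtlaender showed that warped time-frequency systems in $\R^d$ generate
coorbit spaces, and that sampling along a sufficiently fine covering produces Banach frame
decompositions of these spaces. We give a short proof of this theorem and of the two kernel
estimates behind it, for a class of prototypes that contains theirs. Integration by parts
provides an integrable envelope for the Gramian. The oscillation of the Gramian lies below a
multiple of the same envelope, and it is uniformly small by the Cauchy--Schwarz inequality.
It therefore tends to zero in the kernel algebra by dominated convergence. The passage from
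these estimates to coorbit spaces is proved as well.
\end{abstract}

\maketitle

\section{Introduction}

Gabor systems resolve all frequencies with the same bandwidth, while wavelets use a bandwidth
proportional to the frequency. \emph{Warped time-frequency systems} include both as special
cases and leave the choice of the frequency scale to the user. Such a system is determined by a
diffeomorphism $\Phi : D \to \R^d$, defined on an open set $D \subset \R^d$, and a prototype
$\theta : \R^d \to \mathbb{C}$. It is the family
$\mathcal{G}(\theta,\Phi) = (g_{y,\omega})_{(y,\omega) \in \R^d \times D}$ with
\begin{equation}\label{eq:system}
  \widehat{g_{y,\omega}}(\xi)
  = |\det \mathrm{D}\Phi(\omega)|^{1/2} \,
    \theta\bigl(\Phi(\xi) - \Phi(\omega)\bigr) \, e^{-2\pi i \langle y,\xi\rangle}
  \qquad (\xi \in D)
\end{equation}
and $\widehat{g_{y,\omega}} = 0$ outside $D$. The identity map gives a Gabor system, and the
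logarithm on $D = (0,\infty)$ gives wavelets.

The \emph{coorbit space} $\Co Y$ collects the distributions $f$ whose coefficients
$\langle f, g_{y,\omega}\rangle$ belong to a given function space $Y$. The main theorem of
Holighaus and Voigtlaender \cite[Theorem~7.1]{HV} says that, for admissible $\Phi$ and suitable
$\theta$, these are Banach spaces, and that one sample from each cell of a fine covering of
phase space gives a Banach frame decomposition for all of them at once. It rests on two
estimates: the Gramian of $\mathcal{G}(\theta,\Phi)$ belongs to a Schur-type algebra $\Bm$
\cite[Theorem~4.4]{HV}, and its oscillation over the cells tends to zero in $\Bm$ as the
covering is refined \cite[Theorem~6.1]{HV}.

\subsection{Contribution}

We reprove these three results, as Theorems~\ref{thm:kernel}, \ref{thm:osc} and~\ref{thm:main}.
Our hypotheses on $\Phi$, on the weights and on $Y$ are no stronger than those of \cite{HV},
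and we ask for slightly less decay of $\theta$. There are two simplifications.

The first concerns the oscillation. In \cite{HV}, the difference of two neighboring atoms is
written as an atom with a new prototype. All derivatives of this prototype up to a high order
are shown to be small in weighted norms, and the Gramian estimate is then applied to it. We
never differentiate this difference. Let $E$ be a pointwise envelope for the Gramian, and let
$\delta$ be the size of the cells. The triangle inequality bounds the oscillation by a multiple
of $E$. Neighboring atoms are $O(\delta)$-close in $\bL^2$ up to a phase, so the Cauchy--Schwarz
inequality bounds it by a multiple of $\delta$. Hence
\[
  \osc_\delta \lesssim \min\{\delta, E\},
\]
and dominated convergence finishes the proof.

The second concerns the envelope. In \cite{HV}, the relevant oscillatory integral is cut into
small balls, on each of which the direction of the phase gradient has to be controlled. We
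observe that every derivative of the phase gradient is bounded by a multiple of the gradient
itself, at the same point. A fixed partition of unity on the sphere, with $d$ elements, then
does the whole job.

As a result, three lemmas and some immediate consequences of the definitions take the place of
the seventeen auxiliary results in \cite[Sections~4--6]{HV}. No result of \cite{HV} is used.
Apart from standard analysis, we only quote the elementary properties (B1)--(B3) of $\Bm$ listed
in Section~\ref{sub:kernels}.

\subsection{Related work: Warped time-frequency systems}

The one-dimensional theory is due to Holighaus, Wiesmeyr and Balazs \cite{HWB}, and related
kernel estimates for the $\alpha$-modulation transform appear in \cite{SBDB}. The sequel
\cite{HV2} identifies warped coorbit spaces with decomposition spaces, and takes their
construction from \cite{HV}. We know of no other proof of the theorem of \cite{HV}.

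From \cite{HV} we keep the setting, the covering, the phase function $\Gamma$, the formula for
the difference of two atoms, and the idea of integrating by parts in one coordinate at a time.
The latter is a form of the principle of non-stationary phase \cite[Chapter~VIII]{Stein}, and
conic partitions of unity are a standard tool in that subject.

\subsection{Related work: Coorbit theory and localized kernels}

Coorbit theory goes back to Feichtinger and Gr\"ochenig \cite{FG,G}. Fornasier and Rauhut
\cite{FR} extended it to continuous frames; see also \cite{RU,KSU,BH}, and \cite{HVS} for the
algebras $\Bm$. Section~\ref{sec:coorbit} follows the method of these papers. We include it so
that the reader need not check their hypotheses.

Truncating an integrable envelope at a small height that comes from a Hilbert space estimate is
also a known device. We take it from the work of Romero, van Velthoven and Voigtlaender
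\cite{RVV} on convolution-dominated operators on groups; see also \cite{VV}. Here it is applied
to the oscillation kernel, on a phase space without group structure.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the setting. The envelope is obtained in
Section~\ref{sec:kernel}, the oscillation is treated in Section~\ref{sec:osc}, and the main
theorem is proved in Section~\ref{sec:coorbit}.

\subsection{Notation and fundamental definitions}

The phase space $\Lambda = \R^d \times D$ carries the Lebesgue measure $\mu$. Its points and
their warped frequencies are always written as
\[
  \lambda = (y,\omega), \quad \rho = (z,\eta), \quad \nu = (z',\eta'), \qquad
  \sigma = \Phi(\omega), \quad \tau = \Phi(\eta), \quad \tau' = \Phi(\eta').
\]
We use $\widehat{f}(\xi) = \int f(x) e^{-2\pi i\langle x,\xi\rangle}\,dx$ and put
$\Hil = \{h \in \bL^2(\R^d) : \widehat{h} = 0 \text{ a.e.\ outside } D\}$. A \emph{weight} is a
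positive measurable function. A weight $v$ on $\R^d$ is \emph{submultiplicative} if
$v(s+u) \le v(s)v(u)$; if it is also even, then $v \ge 1$. Weighted norms are
$\|F\|_{\bL^q_v} = \|vF\|_{\bL^q}$. The mixed norm of $\bL^{q_1,q_2}_\kappa(\Lambda)$ is the
$\bL^{q_1}$-norm of $\kappa F$ in $y$, followed by the $\bL^{q_2}$-norm in $\omega$. The
notation $a \lesssim b$ means $a \le Cb$, where $C$ never depends on points of $\Lambda$ or
$\R^d$.

\section{Warped systems, kernels and coverings}\label{sec:prelim}

\subsection{Warping functions and prototypes}

\begin{definition}
Let $\Phi : D \to \R^d$ be a $C^{n+1}$-diffeomorphism, and put $A = \mathrm{D}\Phi^{-1}$ and
$w = \det A$. Let $v_0$ be a continuous, submultiplicative weight on $\R^d$ which is a
nondecreasing function of the Euclidean norm. We call $\Phi$ \emph{$n$-admissible with control
weight $v_0$} if $w > 0$ and $\phi_\tau(u) = A^T(\tau+u) A^{-T}(\tau)$ satisfies
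\[
  \|\partial^\alpha \phi_\tau(u)\| \le v_0(u)
  \qquad \text{for all } \tau,u \in \R^d \text{ and } |\alpha| \le n .
\]
\end{definition}

The following assumption is in force throughout.

\begin{assumption}\label{ass}
We have $p \in \N_0$ and $n = d+p+1$, and $\Phi$ is $n$-admissible with control weight $v_0$.
If $R_\Phi = \sup_{\xi \in D} \|\mathrm{D}\Phi(\xi)\|$ is infinite, then $p = 0$. Finally,
$v_1$ is a continuous, even, submultiplicative weight on $\R^d$.
\end{assumption}

By definition, $A^T(\tau+u)y = \phi_\tau(u) A^T(\tau)y$ and
$w(\tau+u) = w(\tau)\det\phi_\tau(u)$. Estimating these identities gives
\begin{equation}\label{eq:moderate}
  |A^T(\tau+u)y| \le v_0(u)\,|A^T(\tau)y|, \qquad w(\tau+u) \le v_0(u)^d \, w(\tau).
\end{equation}
Differentiating them at $u = 0$ gives
\begin{equation}\label{eq:symbol}
  |\partial_\tau^\alpha A^T(\tau)y| \lesssim |A^T(\tau)y|, \qquad
  |\partial^\alpha w(\tau)| \lesssim w(\tau) \qquad (|\alpha| \le n).
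\end{equation}
Since $\|A^{-T}(\tau)\| \le R_\Phi$, Assumption~\ref{ass} also yields
\begin{equation}\label{eq:time}
  (1+|y|)^p \lesssim (1+|A^T(\tau)y|)^p .
\end{equation}

For $f \in C^n(\R^d)$, write $[f] = \sum_{j=1}^d \sum_{k=0}^n |\partial_j^k f|$. We define
\[
  w_1(u) = (1+|u|)^{d+1} \, v_1(u) \, v_0(u)^{2d}, \qquad
  \|\theta\|_\Theta = \bigl\| w_1 \, v_0^{\,n+3d/2} \, [\theta] \bigr\|_{\bL^2},
\]
and work with prototypes in $\Theta = \{\theta \in C^n(\R^d) : \|\theta\|_\Theta < \infty\}$.
This class contains $C_c^\infty(\R^d)$.

Let $\theta \in \Theta$. We shall often substitute $d\omega = w(\sigma)\,d\sigma$, and we note
that the first factor in \eqref{eq:system} equals $w(\sigma)^{-1/2}$. Together with
\eqref{eq:moderate}, this substitution shows that
\begin{equation}\label{eq:L2}
  \|g_\lambda\|_{\bL^2} \le \|v_0^{d/2}\theta\|_{\bL^2} \le \|\theta\|_\Theta .
\end{equation}
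The \emph{voice transform} of $h \in \Hil$ is $V_\theta h(\lambda) = \langle h, g_\lambda\rangle$.
As a function of $y$, it is the inverse Fourier transform of
$\widehat{h} \cdot \overline{\widehat{g_{0,\omega}}}$. Since
$\int_D |\widehat{g_{0,\omega}}(\xi)|^2 \, d\omega = \|\theta\|_{\bL^2}^2$ for $\xi \in D$, the
theorems of Plancherel and Tonelli give
\begin{equation}\label{eq:tight}
  \|V_\theta h\|_{\bL^2(\Lambda)} = \|\theta\|_{\bL^2} \, \|h\|_{\bL^2}.
\end{equation}

\subsection{Kernel spaces}\label{sub:kernels}

A \emph{kernel} is a measurable function $L$ on $\Lambda \times \Lambda$. It acts by
$L(F)(\lambda) = \int L(\lambda,\rho)F(\rho)\,d\rho$, and $L_1L_2$ is the kernel of the
composition. We put $L^T(\lambda,\rho) = L(\rho,\lambda)$ and $L^* = \overline{L^T}$. The
\emph{Schur norm} of a function of two variables is
\[
  \|k\|_{\mathcal{A}}
  = \max\Bigl\{ \esssup_a \int |k(a,b)|\,db, \ \esssup_b \int |k(a,b)|\,da \Bigr\}.
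\]
For a symmetric weight $m$ on $\Lambda \times \Lambda$, the space $\Bm$ is defined by taking
this norm twice:
\[
  \|L\|_{\Bm} = \Bigl\| (\omega,\eta) \mapsto
     \bigl\| (y,z) \mapsto (m \cdot L)\bigl((y,\omega),(z,\eta)\bigr) \bigr\|_{\mathcal{A}}
  \Bigr\|_{\mathcal{A}} < \infty .
\]
The following facts are routine consequences of Tonelli's theorem, Minkowski's inequality and
Schur's test; see \cite[Section~2]{HVS}.
\begin{itemize}
\item[(B1)] $\Bm$ is a Banach space. Its norm is monotone in $|L|$ and invariant under
  $L \mapsto L^T$.
\item[(B2)] If $m(\lambda,\rho) \le m(\lambda,\nu)\,m(\nu,\rho)$ for all $\lambda,\rho,\nu$, then
  $\|L_1L_2\|_{\Bm} \le \|L_1\|_{\Bm}\|L_2\|_{\Bm}$.
\item[(B3)] If $\kappa$ is a weight with $\kappa(\lambda)/\kappa(\rho) \lesssim m(\lambda,\rho)$,
  then $\Bm$ acts boundedly on $Y = \bL^{q_1,q_2}_\kappa$ for all $q_1,q_2 \in [1,\infty]$.
\end{itemize}
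Here, \emph{$\Bm$ acts boundedly on $Y$} means that $L(F)$ converges absolutely almost everywhere
and $\|L(F)\|_Y \le C_Y \|L\|_{\Bm}\|F\|_Y$ for all $L \in \Bm$ and $F \in Y$. All our estimates
are proved for the weight
\[
  m_*(\lambda,\rho) = (1+|y-z|)^p \, v_1(\sigma-\tau) \, v_0(\sigma-\tau)^d ,
\]
which satisfies the condition in (B2). They then hold for every smaller weight as well.

\subsection{The induced covering}

Let $\delta > 0$ and $J = \Z^d \times \Z^d$, and put $t_k = \delta k/\sqrt{d}$ for $k \in \Z^d$.
The \emph{$\Phi$-induced $\delta$-fine covering} consists of the cells
\[
  U_j^\delta = \bigl\{ (y,\omega) \in \Lambda :
     |A^T(t_k)y - t_\ell| < \delta, \ |\Phi(\omega) - t_k| < \delta \bigr\},
  \qquad j = (\ell,k) \in J .
\]
They are nonempty, open and relatively compact. An open ball of radius $\delta$ contains at
least one and at most $(1+2\sqrt{d})^d$ of the points $t_k$. Thus each point of $\Lambda$ lies in
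at least one and at most $(1+2\sqrt{d})^{2d}$ cells. We write $\nu \sim_\delta \rho$ if $\nu$ and
$\rho$ lie in a common cell. In that case, \eqref{eq:moderate} gives
\begin{equation}\label{eq:cell}
  |\tau'-\tau| \le r \quad \text{and} \quad |A^T(\tau)(z-z')| \le r,
  \qquad \text{where } r = 2\delta \, v_0(\delta e_1).
\end{equation}

\section{An envelope for the reproducing kernel}\label{sec:kernel}

For prototypes $\theta_1,\theta_2$ with atoms $g^{[1]}_\lambda, g^{[2]}_\lambda$, let
$K_{\theta_1,\theta_2}(\lambda,\rho) = \langle g^{[2]}_\rho, g^{[1]}_\lambda\rangle$. Our
envelope is
\[
  E(\lambda,\rho) = G\bigl(A^T(\tau)(y-z), \, \sigma-\tau\bigr),
  \qquad \text{where} \quad G(x,s) = \frac{1}{(1+|x|)^n \, w_1(s)} .
\]
In this section, the implied constants depend only on $d$, $p$, $v_0$ and $R_\Phi$.

\begin{theorem}\label{thm:kernel}
We have $\|E\|_{\Bs} \lesssim 1$, and for all $\theta_1,\theta_2 \in \Theta$ and
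$\lambda,\rho \in \Lambda$,
\[
  |K_{\theta_1,\theta_2}(\lambda,\rho)|
  \lesssim \|\theta_1\|_\Theta \|\theta_2\|_\Theta \, E(\lambda,\rho).
\]
In particular,
$\|K_{\theta_1,\theta_2}\|_{\Bs} \lesssim \|\theta_1\|_\Theta \|\theta_2\|_\Theta$.
\end{theorem}

\begin{remark}\label{rem:compare}
In \cite[Theorems~4.4 and~6.1]{HV}, the weight satisfies
$m(\lambda,\rho) \le (1+|y-z|)^p v_1(\sigma-\tau)$, so that $m \le m_*$. The prototypes there
satisfy at least $\partial_j^k\theta \in \bL^2_{w_2}$ for $j \le d$ and $k \le n$, with
$w_2(u) = (1+|u|)^{d+1} v_1(u) \, v_0(u)^{9d/2+3p+3}$. This is our weight $w_1 v_0^{n+3d/2}$
multiplied by $v_0^{2p+2} \ge 1$, whence
$\|\theta\|_\Theta \le d(n+1)\max_{j,k}\|\partial_j^k\theta\|_{\bL^2_{w_2}}$. Therefore
Theorems~\ref{thm:kernel} and~\ref{thm:osc} contain those two results.
\end{remark}

\subsection{Two integral estimates}

\begin{lemma}\label{lem:decay}
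Let $y,\tau \in \R^d$ and $f \in C^n(\R^d)$. Whenever the right-hand side is finite,
\[
  \Bigl| \int_{\R^d} f(u)\,w(u)\,e^{2\pi i\langle y,\Phi^{-1}(u)\rangle}\,du \Bigr|
  \lesssim \frac{w(\tau)}{(1+|A^T(\tau)y|)^n}
           \int_{\R^d} v_0(u-\tau)^{n+d}\,[f](u)\,du .
\]
\end{lemma}

\begin{proof}
If $|A^T(\tau)y| \le 1$, this follows from \eqref{eq:moderate}. So let $|A^T(\tau)y| > 1$. We may
assume that $f$ has compact support: multiply it by $\psi(\cdot/R)$, where
$\psi \in C_c^\infty$ and $\psi(0) = 1$, note that $[\psi(\cdot/R)f] \lesssim [f]$ for
$R \ge 1$, and let $R \to \infty$.

The phase $\langle y,\Phi^{-1}(u)\rangle$ has the nonvanishing gradient $b(u) = A^T(u)y$. The
cones $C_j = \{x : |x_j| > |x|/(2d)\}$, $1 \le j \le d$, cover $\R^d \setminus \{0\}$. Choose a
subordinate smooth partition of unity $(\chi_j)$ which is positively homogeneous of degree $0$.
On the open set $\Omega_j = b^{-1}(C_j)$, we have
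\begin{equation}\label{eq:hom}
  |\partial^\alpha(\chi_j \circ b)| \lesssim 1, \qquad
  |\partial^\alpha(1/b_j)| \lesssim |b|^{-1} \qquad (|\alpha| \le n).
\end{equation}
Indeed, both functions have the form $h \circ b$ with
$|\partial^\beta h(x)| \lesssim |x|^{\gamma-|\beta|}$ on $C_j$, where $\gamma = 0$ or
$\gamma = -1$. By the chain rule, $\partial^\alpha(h \circ b)$ is a sum of terms in which
$(\partial^\beta h) \circ b$ is multiplied by $|\beta|$ derivatives of components of $b$. Each
such term is $\lesssim |b|^\gamma$ by \eqref{eq:symbol}.

Now $fw = \sum_j F_j$ with $F_j = (\chi_j \circ b)\,w\,f \in C_c^n(\Omega_j)$. On $\Omega_j$, the
exponential is reproduced by the operator $(2\pi i b_j)^{-1}\partial_j$. After $n$ integrations
by parts, the modulus of the integral in the lemma is therefore at most
$\sum_j \|\Box_j^n F_j\|_{\bL^1}$, where $\Box_j F = \partial_j(F/b_j)$. By the Leibniz rule,
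$\Box_j^n F_j$ is a sum of boundedly many terms
\[
  \partial_j^{k_1}(1/b_j) \cdots \partial_j^{k_n}(1/b_j) \cdot
  \partial_j^{k_{n+1}}(\chi_j \circ b) \cdot \partial_j^{k_{n+2}} w \cdot \partial_j^{k_{n+3}} f,
  \qquad k_1 + \dots + k_{n+3} = n .
\]
Thus $|\Box_j^n F_j| \lesssim |b|^{-n}\,w\,[f]$, by \eqref{eq:hom} and \eqref{eq:symbol}. Finally,
\eqref{eq:moderate} gives
\[
  |b(u)|^{-n}\,w(u) \le v_0(u-\tau)^{n+d}\,|A^T(\tau)y|^{-n}\,w(\tau). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:schur}
Let $M(x,s) = (1+|x|)^p \, v_1(s) \, v_0(s)^{2d}$, and let $H \ge 0$ be measurable. If a kernel
satisfies $|L(\lambda,\rho)| \le H(A^T(\tau)(y-z), \sigma-\tau)$ everywhere, then
\[
  \|L\|_{\Bs} + \sup_{\rho \in \Lambda} \int_\Lambda m_*(\lambda,\rho)\,|L(\lambda,\rho)|\,d\lambda
  \lesssim \iint H(x,s)\,M(x,s)\,dx\,ds .
\]
\end{lemma}

\begin{proof}
Put $s = \sigma-\tau$, use \eqref{eq:time}, and substitute $x = A^T(\tau)(y-z)$. This shows that
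the integral of $m_*|L|$ over either $y$ or $z$ is at most a constant times
\[
  \frac{1}{w(\tau)\,v_0(s)^d} \int H(x,s)\,M(x,s)\,dx .
\]
It remains to integrate over $\eta$ or $\omega$. We have $d\eta = w(\tau)\,d\tau$ and
$d\omega = w(\sigma)\,d\sigma$, and both $w(\tau)$ and $w(\sigma)$ are at most
$w(\tau)\,v_0(s)^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}

Since
\begin{equation}\label{eq:GM}
  G(x,s)\,M(x,s) = (1+|x|)^{-d-1}(1+|s|)^{-d-1}
\end{equation}
is integrable, Lemma~\ref{lem:schur} gives $\|E\|_{\Bs} \lesssim 1$. Next, by Plancherel's
theorem and the substitution $\xi = \Phi^{-1}(u)$,
\[
  K_{\theta_1,\theta_2}(\lambda,\rho)
  = \frac{1}{\sqrt{w(\sigma)w(\tau)}}
    \int \theta_2(u-\tau)\,\overline{\theta_1(u-\sigma)}\,w(u)\,
         e^{2\pi i\langle y-z,\Phi^{-1}(u)\rangle}\,du .
\]
Put $x = A^T(\tau)(y-z)$ and $s = \sigma-\tau$. Lemma~\ref{lem:decay}, the Leibniz rule and
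\eqref{eq:moderate} yield
\[
  |K_{\theta_1,\theta_2}(\lambda,\rho)|
  \lesssim \frac{v_0(s)^{d/2}}{(1+|x|)^n}
           \int v_0(u)^{n+d}\,[\theta_2](u)\,[\theta_1](u-s)\,du .
\]
The weight $W = w_1 v_0^{d/2}$ is even and submultiplicative, so $1 \le W(u)W(u-s)/W(s)$. By the
Cauchy--Schwarz inequality, the last integral is at most
$\|\theta_1\|_\Theta\|\theta_2\|_\Theta / W(s)$. \qed

\section{The oscillation, by dominated convergence}\label{sec:osc}

Fix $\theta \in \Theta$. With $K = K_{\theta,\theta}$ and
$\Gamma(\rho,\nu) = e^{-2\pi i\langle z-z',\eta\rangle}$, the \emph{oscillation} is
\[
  \osc_\delta(\lambda,\rho)
  = \sup_{\nu \sim_\delta \rho} |K(\lambda,\rho) - \Gamma(\rho,\nu)K(\lambda,\nu)|
  = \sup_{\nu \sim_\delta \rho}
      \bigl|\langle g_\rho - \Gamma(\rho,\nu)g_\nu, \, g_\lambda\rangle\bigr| .
\]

\begin{theorem}\label{thm:osc}
We have $\|\osc_\delta\|_{\Bs} < \infty$ for every $\delta > 0$, and
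$\|\osc_\delta\|_{\Bs} \to 0$ as $\delta \to 0$.
\end{theorem}

We fix an arbitrary $\delta_1 > 0$ and consider $\delta \le \delta_1$. The implied constants may
now depend on $\theta$, $v_1$ and $\delta_1$ as well, but not on $\delta$.

\subsection{Neighboring atoms}

\begin{lemma}\label{lem:local}
If $\nu \sim_\delta \rho$, then
\begin{itemize}
\item[(a)] $E(\lambda,\nu) \lesssim E(\lambda,\rho)$ for all $\lambda \in \Lambda$;
\item[(b)] $\|g_\rho - \Gamma(\rho,\nu)g_\nu\|_{\bL^2} \lesssim \delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t = \tau'-\tau$. We use \eqref{eq:cell}, where $r \lesssim \delta \lesssim 1$. Part (a)
follows from
\[
  w_1(\sigma-\tau) \le w_1(t)\,w_1(\sigma-\tau')
  \quad \text{and} \quad
  |A^T(\tau)(y-z)| \le r + v_0(t)\,|A^T(\tau')(y-z')| .
\]

For (b), let $a = \sqrt{w(\tau)/w(\tau')}$ and
$\varphi(u) = \langle z-z', \Phi^{-1}(\tau+u) - \eta\rangle$. Insert \eqref{eq:system},
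substitute $\xi = \Phi^{-1}(\tau+u)$, and use $w(\tau+u) \le v_0(u)^d w(\tau)$. With $\|\cdot\|$
denoting the norm of $\bL^2_{v_0^{d/2}}$, this gives
\begin{align*}
  \|g_\rho - \Gamma(\rho,\nu)g_\nu\|_{\bL^2}
  &\le \bigl\|\theta - a\,e^{2\pi i\varphi}\,\theta(\cdot-t)\bigr\| \\
  &\le |1-a|\,\|\theta\| + 2\pi a\,\|\varphi\,\theta\| + a\,\|\theta - \theta(\cdot-t)\| .
\end{align*}
Each of the three terms is $\lesssim r$, by the fundamental theorem of calculus. First,
$\nabla \log w$ is bounded by \eqref{eq:symbol}, so $|1-a| \lesssim r$. Second, $\varphi(0) = 0$
and $|\nabla\varphi(u)| = |A^T(\tau+u)(z-z')| \le r\,v_0(u)$, so
$|\varphi(u)| \le r\,|u|\,v_0(u)$ and $\|\varphi\,\theta\| \le r\,\|\theta\|_\Theta$. Third,
$\|\theta - \theta(\cdot-t)\| \le r\,v_0(t)^{d/2}\,\|\nabla\theta\|$.
\end{proof}

The cells are open, so (b) shows in particular that $\lambda \mapsto g_\lambda$ is continuous.
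Hence $\osc_\delta$ is lower semicontinuous, and thus measurable.

\subsection{Proof of Theorem~\ref{thm:osc}}

Let $\nu \sim_\delta \rho$. We bound
$|\langle g_\rho - \Gamma(\rho,\nu)g_\nu, g_\lambda\rangle|$ in two ways. By
Theorem~\ref{thm:kernel} and Lemma~\ref{lem:local}(a), it is at most
$|K(\lambda,\rho)| + |K(\lambda,\nu)| \lesssim E(\lambda,\rho)$. By the Cauchy--Schwarz
inequality, \eqref{eq:L2} and Lemma~\ref{lem:local}(b), it is $\lesssim \delta$. Thus
$\osc_\delta \lesssim \min\{\delta,E\}$, and Lemma~\ref{lem:schur} gives
\[
  \|\osc_\delta\|_{\Bs} \lesssim \iint \min\{\delta, G(x,s)\}\,M(x,s)\,dx\,ds .
\]
The integrand is dominated by the integrable function \eqref{eq:GM}, and it tends to zero
pointwise as $\delta \to 0$. Since $\delta_1$ was arbitrary, both claims follow. \qed

\section{Coorbit spaces and their discretization}\label{sec:coorbit}

Let $m_0$ be a symmetric weight such that, for some $C_0 > 0$ and all
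$\lambda,\rho,\nu \in \Lambda$,
\begin{equation}\label{eq:m0}
  1 \le m_0(\lambda,\rho) \le C_0\,m_0(\lambda,\nu)\,m_0(\nu,\rho), \qquad
  m_0(\lambda,\rho) \le (1+|y-z|)^p\,v_1(\sigma-\tau).
\end{equation}
As in \cite{HV}, we fix $\lambda_* \in \Lambda$ and put
\[
  v(\lambda) = m_0(\lambda,\lambda_*) \max\{w(\sigma), 1/w(\sigma)\}, \qquad
  \Hv = \{h \in \Hil : V_\theta h \in \bL^1_v\},
\]
with norm $\|V_\theta h\|_{\bL^1_v}$. Then $v \ge 1$, and
$v(\lambda)/v(\rho) \lesssim m_*(\lambda,\rho)$ by \eqref{eq:m0} and \eqref{eq:moderate}. Since
$V_\theta g_\rho = K(\cdot,\rho)$, Theorem~\ref{thm:kernel} and Lemma~\ref{lem:schur} show that
every atom belongs to $\Hv$. The voice transform
$V_\theta f(\lambda) = \langle f,g_\lambda\rangle$ therefore extends to the space $\Res$ of
continuous antilinear functionals on $\Hv$, where we write $\langle f,h\rangle = f(h)$.

Let $Y \hookrightarrow \bL^1_{\mathrm{loc}}(\Lambda)$ be a Banach space. It is \emph{solid} if,
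for measurable $F$, the conditions $|F| \le |F'|$ and $F' \in Y$ imply $F \in Y$ and
$\|F\|_Y \le \|F'\|_Y$. It is \emph{rich} if it contains the indicator functions of compact
sets. For such $Y$, we define
\[
  \Co Y = \Co(\mathcal{G}(\theta,\Phi),Y) = \{f \in \Res : V_\theta f \in Y\}, \qquad
  \|f\|_{\Co Y} = \|V_\theta f\|_Y .
\]
The sequence spaces $Y^\flat$ and $Y^\sharp$ over $J$ are given by the norms
\[
  \|a\|_{Y^\flat} = \Bigl\| \sum_{j} |a_j|\,\Ind_{U_j^\delta} \Bigr\|_Y, \qquad
  \|a\|_{Y^\sharp} = \Bigl\| \sum_{j} \frac{|a_j|}{\mu(U_j^\delta)}\,\Ind_{U_j^\delta} \Bigr\|_Y .
\]
They are solid and contain all finite sequences. They are complete, because an absolutely
convergent series of nonnegative functions in $Y$ converges to its pointwise sum.

\begin{definition}
A family $(\psi_j)_{j \in J}$ in $\Hv \cap \Co Y$ is a \emph{Banach frame decomposition} for
$\Co Y$ if there is a second family $(e_j)_{j \in J}$ in $\Hv \cap \Co Y$ with the following
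properties.
\begin{itemize}
\item The maps $f \mapsto (\langle f,\psi_j\rangle)_j$ and $f \mapsto (\langle f,e_j\rangle)_j$
  are bounded from $\Co Y$ to $Y^\flat$ and $Y^\sharp$, respectively.
\item The maps $a \mapsto \sum_j a_j\psi_j$ and $a \mapsto \sum_j a_je_j$ are bounded from
  $Y^\sharp$ and $Y^\flat$, respectively, to $\Co Y$. The series converge unconditionally in the
  weak-$*$ topology of $\Res$.
\item Every $f \in \Co Y$ satisfies
  $f = \sum_j \langle f,e_j\rangle\psi_j = \sum_j \langle f,\psi_j\rangle e_j$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} and \eqref{eq:m0} hold, and let $0 \ne \theta \in \Theta$.
There is $\delta_0 > 0$ such that the following statements hold for every rich, solid Banach
space $Y \hookrightarrow \bL^1_{\mathrm{loc}}(\Lambda)$ on which $\BB_{m_0}$ acts boundedly.
\begin{enumerate}
\item $\Co Y$ is a Banach space, continuously embedded in $\Res$.
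\item If $\delta \le \delta_0$ and $\lambda_j \in U_j^\delta$ for all $j \in J$, then
  $(g_{\lambda_j})_{j \in J}$ is a Banach frame decomposition for $\Co Y$.
\end{enumerate}
This applies in particular to $Y = \bL^{q_1,q_2}_\kappa$, for all $q_1,q_2 \in [1,\infty]$ and
every weight $\kappa \ge 1$ with $\kappa(\lambda)/\kappa(\rho) \lesssim m_0(\lambda,\rho)$.
\end{theorem}

The last sentence follows from (B3), since such a $\kappa$ is locally bounded. For the rest of
the proof we normalize $\|\theta\|_{\bL^2} = 1$ and write $V = V_\theta$. By \eqref{eq:tight}, $V$
is an isometry on $\Hil$. Hence $K(Vh) = Vh$ for $h \in \Hil$, and $K = K^* = KK$. The algebra
$\Bs$ acts boundedly on $\bL^1_v$ and $\bL^\infty_{1/v}$ by (B3), and on $Y$ because
$m_0 \le m_*$. The implied constants may now depend on $m_0$ and $Y$ as well.

\subsection{The range of the voice transform}

\begin{lemma}\label{lem:point}
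For all $F \in Y$ and $\lambda \in \Lambda$, we have
$E(|F|)(\lambda) \lesssim v(\lambda)\,\|F\|_Y$.
\end{lemma}

\begin{proof}
Fix closed balls $P \subset \R^d$ and $Q \subset D$. The kernel
$L(\nu,\rho) = \Ind_{P \times Q}(\nu)\,E(\lambda,\rho)$ maps $|F|$ to
$E(|F|)(\lambda) \cdot \Ind_{P \times Q}$, so it suffices to show
$\|L\|_{\BB_{m_0}} \lesssim v(\lambda)$. For $\nu \in P \times Q$, \eqref{eq:m0} gives
$m_0(\nu,\rho) \lesssim m_0(\lambda,\lambda_*)\,m_0(\lambda,\rho)$, and \eqref{eq:time} gives
\[
  m_0(\lambda,\rho)\,E(\lambda,\rho)
  \lesssim (1+|A^T(\tau)(y-z)|)^{-d-1}\,(1+|\sigma-\tau|)^{-d-1}\,v_0(\sigma-\tau)^{-d}.
\]
Therefore the Schur norm of $m_0 \cdot L$ in the variables $(z',z)$ is at most a constant times
\[
  m_0(\lambda,\lambda_*)\,\Ind_Q(\eta')\,\max\{1,1/w(\tau)\}\,
  (1+|\sigma-\tau|)^{-d-1}\,v_0(\sigma-\tau)^{-d}.
\]
By \eqref{eq:moderate}, the integral of this expression with respect to $d\eta'$, or with respect
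to $d\eta = w(\tau)\,d\tau$, is $\lesssim v(\lambda)$.
\end{proof}

For $X \in \{\bL^1_v, \bL^\infty_{1/v}, Y\}$, let $X_K$ be the closed subspace
$\{F \in X : K(F) = F\}$.

\begin{lemma}\label{lem:range}
The transform $V$ maps $\Hv$, $\Res$ and $\Co Y$ isomorphically onto $(\bL^1_v)_K$,
$(\bL^\infty_{1/v})_K$ and $Y_K$, respectively, and $Y_K \hookrightarrow (\bL^\infty_{1/v})_K$.
Moreover,
\begin{equation}\label{eq:dual}
  \langle f,h\rangle = \int_\Lambda Vf \cdot \overline{Vh}\,d\mu
  \qquad (f \in \Res,\ h \in \Hv).
\end{equation}
In particular, $Vf = K(Vf)$ holds at every point of $\Lambda$.
\end{lemma}

\begin{proof}
If $F \in \bL^1_v$, then $h = \int F(\rho)\,g_\rho\,d\rho$ converges in $\Hil$ by \eqref{eq:L2},
and $Vh = K(F)$. This proves the claim for $\Hv$. It also shows that
$\|h\|_{\bL^2} \lesssim \|h\|_{\Hv}$ on $\Hv$, so that $\Hil \subset \Res$ via the inner product.

Each $F \in \bL^\infty_{1/v}$ defines an element $f \in \Res$ by
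$\langle f,h\rangle = \int F \cdot \overline{Vh}$. By the Hahn--Banach theorem, every
$f \in \Res$ arises in this way from some $F$ of the same norm. The choice $h = g_\lambda$ gives
$Vf = K(F)$. Since $K = K^*$ and $K(Vh) = Vh$, we have
$\int K(F) \cdot \overline{Vh} = \int F \cdot \overline{Vh}$. This proves \eqref{eq:dual} and the
claim for $\Res$; the pointwise identity is \eqref{eq:dual} with $h = g_\lambda$.

Finally, $|K| \lesssim E$ and Lemma~\ref{lem:point} give
$Y_K \hookrightarrow (\bL^\infty_{1/v})_K$, which implies the claim for $\Co Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (1) is contained in Lemma~\ref{lem:range}. For part (2), let $\|\cdot\|$ be the norm of
$\Bs$. By Theorem~\ref{thm:osc}, there is $\delta_0 > 0$ such that
\[
  \|\osc_\delta\| \cdot \bigl(2\|K\| + \|\osc_\delta\|\bigr) < 1
  \qquad \text{for all } \delta \le \delta_0 .
\]
This choice does not involve $Y$. Fix $\delta \le \delta_0$ and points
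$\lambda_j \in U_j = U_j^\delta$, and write $\psi_j = g_{\lambda_j}$.

\medskip\noindent\textbf{Step 1 (Analysis and synthesis).}
Theorem~\ref{thm:kernel} and Lemma~\ref{lem:local}(a) give
\begin{equation}\label{eq:sample}
  |K(\lambda,\lambda_j)| \lesssim E(\lambda,\rho)
  \qquad (\lambda \in \Lambda,\ \rho \in U_j).
\end{equation}
For $f \in \Co Y$, the identity $Vf = K(Vf)$ then yields
$|\langle f,\psi_j\rangle| \lesssim E^T(|Vf|)$ on $U_j$. As the cells have bounded overlap, the
map $\mathcal{C}f = (\langle f,\psi_j\rangle)_j$ is bounded from $\Co Y$ to $Y^\flat$.

For $a \in Y^\sharp$, let $F_a = \sum_j |a_j|\,\mu(U_j)^{-1}\,\Ind_{U_j}$. Averaging
\eqref{eq:sample} over $\rho \in U_j$, we find
\[
  \sum_j |a_j|\,|K(\cdot,\lambda_j)| \lesssim E(F_a).
\]
The right-hand side has norm $\lesssim \|a\|_{Y^\sharp}$ in $Y$, and also in $\bL^\infty_{1/v}$ by
Lemma~\ref{lem:point}. With \eqref{eq:dual}, the second bound gives
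$\sum_j |a_j|\,|\langle \psi_j,h\rangle| \lesssim \|a\|_{Y^\sharp}\|h\|_{\Hv}$. So
$\mathcal{D}a = \sum_j a_j\psi_j$ converges unconditionally weak-$*$ in $\Res$, and
$V\mathcal{D}a = \sum_j a_j K(\cdot,\lambda_j)$. By the first bound, $\mathcal{D}$ is bounded from
$Y^\sharp$ to $\Co Y$. In particular, $\psi_j \in \Co Y$.

\medskip\noindent\textbf{Step 2 (Inverting the frame operator).}
Choose a partition of $\Lambda$ into measurable, possibly empty, sets $W_j \subset U_j$. Put
$c_j = \mu(W_j)$ and
\[
  \widetilde{K}(\lambda,\rho) = \Gamma(\rho,\lambda_j)\,K(\lambda,\lambda_j)
  \qquad \text{for } \rho \in W_j .
\]
Then $|K - \widetilde{K}| \le \osc_\delta$. The phases cancel in the product
\begin{equation}\label{eq:S}
  S = \widetilde{K}\widetilde{K}^*, \qquad
  S(\lambda,\rho) = \sum_j c_j\,K(\lambda,\lambda_j)\,K(\lambda_j,\rho).
\end{equation}
From $K - S = (K-\widetilde{K})K^* + \widetilde{K}(K-\widetilde{K})^*$ and the choice of
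$\delta_0$, we get $\|K-S\| < 1$. Also $K\widetilde{K} = \widetilde{K}$, so that
$KS = S = S^* = SK$. The Neumann series $N = K + \sum_{k \ge 1}(K-S)^k$ therefore converges in
$\Bs$, and
\[
  N = N^* = KN, \qquad SN = NS = K .
\]
By Lemma~\ref{lem:range}, the formula $V\mathbf{N}f = N(Vf)$ defines an operator $\mathbf{N}$
which is bounded on each of $\Res$, $\Hv$ and $\Co Y$. By \eqref{eq:dual}, it satisfies
$\langle \mathbf{N}f,h\rangle = \langle f,\mathbf{N}h\rangle$ for $f \in \Res$ and $h \in \Hv$. In
particular, it is weak-$*$ continuous.

\medskip\noindent\textbf{Step 3 (The dual family).}
Let $e_j = c_j\,\mathbf{N}\psi_j \in \Hv \cap \Co Y$. Since $c_j \le \mu(U_j)$, the multiplication
$\mathbf{c}a = (c_ja_j)_j$ is bounded from $Y^\flat$ to $Y^\sharp$. Hence the maps
\[
  f \mapsto (\langle f,e_j\rangle)_j = \mathbf{c}\,\mathcal{C}\,\mathbf{N}f
  \qquad \text{and} \qquad
  a \mapsto \sum_j a_je_j = \mathbf{N}\,\mathcal{D}\,\mathbf{c}\,a
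\]
are bounded from $\Co Y$ to $Y^\sharp$ and from $Y^\flat$ to $\Co Y$, and the series converges
unconditionally weak-$*$. Finally, \eqref{eq:S} shows that
$V(\mathcal{D}\,\mathbf{c}\,\mathcal{C}f) = S(Vf)$ for $f \in \Co Y$. Thus $SN = NS = K$ means
that $\mathcal{D}\,\mathbf{c}\,\mathcal{C}\,\mathbf{N}$ and
$\mathbf{N}\,\mathcal{D}\,\mathbf{c}\,\mathcal{C}$ are both the identity on $\Co Y$. These are the
two required expansions. \qed

\medskip

The independence of the prototype \cite[Theorem~7.4]{HV} follows from the same estimates.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, the space $\Co Y$ is the same, with equivalent norms,
for all nonzero $\theta \in \Theta$.
\end{corollary}

\begin{proof}
Let $\theta_1,\theta_2 \in \Theta$ have unit $\bL^2$-norm. By \eqref{eq:tight}, we have
$V_{\theta_1}f = K_{\theta_1,\theta_2}(V_{\theta_2}f)$ for $f \in \Hil$, and likewise with the
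indices exchanged. By Theorem~\ref{thm:kernel}, the two spaces $\Hv$ agree, with equivalent
norms, and hence so do the two spaces $\Res$. Formula \eqref{eq:dual} for $\theta_2$, with
$h = g^{[1]}_\lambda$, extends the identity to all $f \in \Res$. The claim follows because
$K_{\theta_1,\theta_2}$ and $K_{\theta_2,\theta_1}$ act boundedly on $Y$.
\end{proof}

\section{Conclusion}

The higher derivatives of $\Phi$ and $\theta$ are needed in only one place, namely to obtain the
envelope through Lemma~\ref{lem:decay}. Discretization asks for little more: the envelope must be
stable across a cell, and the atoms must be uniformly continuous in $\bL^2$ up to a phase. Both
properties follow from first-order estimates.

\begin{thebibliography}{99}

\bibitem{FG}
H.~G. Feichtinger and K.~Gr\"ochenig,
\emph{Banach spaces related to integrable group representations and their atomic
decompositions, I}, J. Funct. Anal. \textbf{86} (1989), 307--340.

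\bibitem{FR}
M.~Fornasier and H.~Rauhut,
\emph{Continuous frames, function spaces, and the discretization problem},
J. Fourier Anal. Appl. \textbf{11} (2005), 245--287.

\bibitem{G}
K.~Gr\"ochenig,
\emph{Describing functions: atomic decompositions versus frames},
Monatsh. Math. \textbf{112} (1991), 1--42.

\bibitem{BH}
N.~Holighaus and P.~Balazs,
\emph{Discretization in generalized coorbit spaces: extensions, annotations and errata for
``Continuous Frames, Function Spaces and the Discretization Problem'' by M.~Fornasier and
H.~Rauhut}, arXiv:1702.06485.

\bibitem{HVS}
N.~Holighaus and F.~Voigtlaender,
\emph{Schur-type Banach modules of integral kernels acting on mixed-norm Lebesgue spaces},
J. Funct. Anal. \textbf{281} (2021); arXiv:2006.01083.

\bibitem{HV}
N.~Holighaus and F.~Voigtlaender,
\emph{Coorbit theory of warped time-frequency systems in $\R^d$},
J. Fourier Anal. Appl. \textbf{30} (2024), Paper No.~62; arXiv:2208.01342.
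Statement numbers refer to the arXiv version.

\bibitem{HV2}
N.~Holighaus and F.~Voigtlaender,
\emph{Smoothness spaces for warped time-frequency representations---Decomposition spaces and
embedding relations}, arXiv:2407.16595.

\bibitem{HWB}
N.~Holighaus, C.~Wiesmeyr and P.~Balazs,
\emph{Continuous warped time-frequency representations---Coorbit spaces and discretization},
Appl. Comput. Harmon. Anal. \textbf{47} (2019); arXiv:1503.05439.

\bibitem{KSU}
H.~Kempka, M.~Sch\"afer and T.~Ullrich,
\emph{General coorbit space theory for quasi-Banach spaces and inhomogeneous function spaces
with variable smoothness and integrability},
J. Fourier Anal. Appl. \textbf{23} (2017); arXiv:1506.07346.

\bibitem{RU}
H.~Rauhut and T.~Ullrich,
\emph{Generalized coorbit space theory and inhomogeneous function spaces of
Besov--Lizorkin--Triebel type}, J. Funct. Anal. \textbf{260} (2011); arXiv:1010.0607.

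\bibitem{RVV}
J.~L. Romero, J.~T. van Velthoven and F.~Voigtlaender,
\emph{On dual molecules and convolution-dominated operators},
J. Funct. Anal. \textbf{280} (2021); arXiv:2001.09609.

\bibitem{SBDB}
M.~Speckbacher, D.~Bayer, S.~Dahlke and P.~Balazs,
\emph{The $\alpha$-modulation transform: admissibility, coorbit theory and frames of compactly
supported functions}, arXiv:1603.00324.

\bibitem{Stein}
E.~M. Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals},
Princeton University Press, 1993.

\bibitem{VV}
J.~T. van Velthoven and F.~Voigtlaender,
\emph{Coorbit spaces associated to quasi-Banach function spaces and their molecular
decomposition}, arXiv:2203.07959.

\end{thebibliography}

\end{document}
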